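\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=22truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{remark}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\Ma}{\operatorname{Ma}}

\title{Norm-close actions on Kirchberg algebras\\ and bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the second countable locally compact groups $G$ whose uniformly close actions on separable simple C*-algebras are always cocycle conjugate. They are exactly the groups for which the comparison map $H^2_{cb}(G;\R)\to H^2_c(G;\R)$ is zero.
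For any other group, every Kirchberg algebra carries a norm-Lipschitz path of outer actions which meets continuum many cocycle conjugacy classes in each interval.
We also show that uniformly close actions are always conjugate if and only if $G$ is compact.
\end{abstract}

\section{Introduction}
An automorphism of a simple C*-algebra whose distance from the identity is less than $2$ is inner, by the theorems of R. V. Kadison--J. R. Ringrose \cite{KR} and S. Sakai \cite{Sa}.
Hence two actions $\alpha,\beta$ of a group $G$ on such an algebra differ by inner automorphisms once
\[d(\alpha,\beta):=\sup_{g\in G}\|\alpha_g-\beta_g\|\]
is small.
The implementing unitaries need not form a cocycle, so it does not follow that the two dynamical systems are equivalent.
The perturbation problem for group actions asks when they are.

This problem was studied by D. Buchholz and J. E. Roberts \cite{BR} for flows, and by R. H. Herman and J. Rosenberg \cite{HR} for more general groups.
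The classical obstruction to exterior equivalence is a scalar $2$-cocycle.
It does not decide cocycle conjugacy, where one is also allowed to move the actions by an arbitrary automorphism.
This freedom is very large for an algebra such as the Cuntz algebra $\mathcal{O}_2$.
To our knowledge, the groups whose close actions are always cocycle conjugate have not been determined before.

Our first result determines them, and shows that any single Kirchberg algebra detects the answer.
We write $H^2_c(G;\R)$ for the continuous cohomology and $H^2_{cb}(G;\R)$ for the continuous bounded cohomology (see Sec.~\ref{sec:coc}).

\begin{thm}\label{main}
Let $G$ be a second countable locally compact group, and let $A$ be a Kirchberg algebra. The following are equivalent.
\begin{enumerate}
\item The comparison map $H^2_{cb}(G;\R)\to H^2_c(G;\R)$ is zero.
\item Any two $G$-actions $\alpha,\beta$ on a separable simple C*-algebra with $d(\alpha,\beta)<1$ are exterior equivalent.
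\item For every point-wise outer $G$-action $\alpha$ on $A$, there is $\epsilon>0$ such that all actions $\beta$ with $d(\alpha,\beta)<\epsilon$ are stably cocycle conjugate to $\alpha$.
\end{enumerate}
If these conditions fail, there are point-wise outer $G$-actions $\gamma^t$, $t\in\R$, on $A$ and a countable subgroup $N\subset\R$ such that $d(\gamma^s,\gamma^t)\le|s-t|$, and $\gamma^s$ is stably cocycle conjugate to $\gamma^t$ if and only if $s-t\in N$.
\end{thm}

\begin{remark}
We do not assume the UCT.
Condition 1 holds for amenable groups, since $H^2_{cb}$ vanishes, and for free groups, since $H^2_c$ vanishes.
It fails for $SL_2(\R)$ and for the fundamental groups of closed orientable surfaces of genus at least $2$, because of the hyperbolic area cocycle (see \cite{Mo}).
\end{remark}

For a hyperbolic group the comparison map is onto in degree $2$ (see \cite{Mi}), and we obtain the following.

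\begin{cor}
Let $G$ be a hyperbolic group. Every cocycle conjugacy class of $G$-actions on $\mathcal{O}_2$ is open for the metric $d$ if and only if $H^2(G;\R)=0$.
\end{cor}

\begin{remark}
The implication $1\Rightarrow2$ is a quantitative form of the classical obstruction argument, and the main point of Theorem \ref{main} is $3\Rightarrow1$.
Bounded $2$-cocycles have appeared in related perturbation problems: for unitary representations in the work of D. Kazhdan \cite{Kaz} and M. Burger--N. Ozawa--A. Thom \cite{BOT}, and for crossed product factors in \cite{CCSSWW}.
\end{remark}

Large families of actions of non-amenable groups that are not cocycle conjugate are known on tracial algebras (see \cite{BV,GL}).
The next result shows that a path as in Theorem \ref{main} cannot exist in the presence of an invariant state.

\begin{thm}\label{state}
Let $\alpha,\beta$ be actions of a second countable locally compact group on a separable simple C*-algebra.
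If $\alpha$ has an invariant state and $d(\alpha,\beta)<\sqrt2$, then $\alpha$ and $\beta$ are exterior equivalent.
\end{thm}

Finally, we answer the same question for conjugacy.

\begin{thm}\label{conj}
There is an absolute constant $\epsilon_0>0$ such that the following are equivalent for every second countable locally compact group $G$ and every Kirchberg algebra $A$.
\begin{enumerate}
\item $G$ is compact.
\item Any two $G$-actions $\alpha,\beta$ on a C*-algebra with $d(\alpha,\beta)\le\epsilon_0$ are conjugate.
\item For every point-wise outer $G$-action $\alpha$ on $A$, there is $\epsilon>0$ such that all actions $\beta$ with $d(\alpha,\beta)<\epsilon$ are conjugate to $\alpha$.
\end{enumerate}
\end{thm}

\begin{remark}
We do not know whether the constants $1$ and $\sqrt2$ are optimal, and we do not determine the groups for which close actions on all non-simple C*-algebras are cocycle conjugate.
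\end{remark}

\section{Preliminaries}
\subsection{Notation}
Throughout, $G$ is a second countable locally compact group with unit $e$ and a left Haar measure, and $\lambda$ is the left regular representation on $L^2(G)$.
Inner products are linear in the second variable.
We write $\K(H)$ for the compact operators on $H$, and $\K:=\K(\ell^2(\mathbb{N}))$.
For a separable C*-algebra $B$, the unitary group $U(\M(B))$ of the multiplier algebra is a Polish group in the strict topology.
We use several times that a Borel homomorphism between Polish groups is continuous (see \cite[Theorem 9.10]{Ke}).

All actions are point-norm continuous.
An action $\alpha$ on $B$ is point-wise outer if $\alpha_g$ is not implemented by a unitary of $\M(B)$ for any $g\neq e$.
An $\alpha$-cocycle is a strictly continuous map $u:G\to U(\M(B))$ with $u_{gh}=u_g\alpha_g(u_h)$.
In this case $\ad u_g\circ\alpha_g$ is said to be exterior equivalent to $\alpha$.
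Two actions are cocycle conjugate if one is conjugate to an action exterior equivalent to the other.
We call $\alpha,\beta$ stably cocycle conjugate if $\alpha\otimes\id_\K$ and $\beta\otimes\id_\K$ are cocycle conjugate.

\subsection{Bounded cocycles}\label{sec:coc}
A real $2$-cocycle is a Borel function $c:G\times G\to\R$ satisfying
\[c(h,k)-c(gh,k)+c(g,hk)-c(g,h)=0,\quad g,h,k\in G.\]
It is a coboundary if $c=\partial f$ for a Borel function $f$, where $\partial f(g,h):=f(g)+f(h)-f(gh)$.
We use the same terms, written multiplicatively, for $\T$-valued functions, and denote the resulting cohomology group by $H^2(G;\T)$.
The groups $H^2_c(G;\R)$ and $H^2_{cb}(G;\R)$ are defined with continuous and with bounded continuous functions, respectively (see \cite{Mo}).
Thus condition 1 of Theorem \ref{main} says that every bounded continuous real $2$-cocycle equals $\partial f$ for a continuous, possibly unbounded, function $f$.

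Subtracting a constant, which is a coboundary, we can normalize a cocycle so that $c(e,g)=c(g,e)=0$.
A normalized continuous cocycle defines a second countable locally compact group
\[G_c:=\R\times G,\qquad (r,g)(s,h):=(r+s+c(g,h),gh).\]
If $c=\partial f$ with $f$ Borel, then $(r,g)\mapsto r+f(g)$ is a Borel homomorphism on $G_c$, and hence $f$ is continuous.
So a continuous cocycle is a coboundary exactly when its class in $H^2_c(G;\R)$ is zero.

For a function $b$ on $G$ we write $(g\cdot b)(z):=b(g^{-1}z)$.

\begin{lem}\label{smooth}
Every bounded real $2$-cocycle differs by a coboundary from a normalized bounded continuous cocycle $c$ with the following property.
There is a bounded norm-continuous map $G\ni g\mapsto b_g\in C_b(G,\R)$ satisfying
\begin{equation}\label{prim}
b_g+g\cdot b_h-b_{gh}=c(g,h)1,\quad g,h\in G.
\end{equation}
\end{lem}
\begin{proof}
Let $c_0$ be the given cocycle and put $C(x,y,z):=c_0(x^{-1}y,y^{-1}z)$.
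This function is invariant under simultaneous left translation, and
\[C(y,z,w)-C(x,z,w)+C(x,y,w)-C(x,y,z)=0.\]
We extend $C$ to triples of probability measures by integration. Both properties persist.

Fix $\varphi\in C_c(G)$ with $\varphi\geq0$ and $\int\varphi=1$, and let $\tilde x$ be the probability measure with density $x\cdot\varphi$.
The map $x\mapsto\tilde x$ is equivariant and continuous in total variation.
Put
\[c(g,h):=C(\tilde e,\tilde g,\widetilde{gh}),\qquad b_g(z):=C(\tilde e,\tilde g,\tilde z).\]
Then $c$ is a bounded continuous cocycle and $g\mapsto b_g$ is bounded and norm continuous.
Since $(g\cdot b_h)(z)=C(\tilde g,\widetilde{gh},\tilde z)$, the cocycle identity at $(\tilde e,\tilde g,\widetilde{gh},\tilde z)$ is (\ref{prim}).

Let $F(x,y):=C(x,\tilde x,\tilde y)-C(x,y,\tilde y)$.
The alternating sum of the cocycle identities at $(x,\tilde x,\tilde y,\tilde z)$, $(x,y,\tilde y,\tilde z)$ and $(x,y,z,\tilde z)$ gives
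\[C(\tilde x,\tilde y,\tilde z)-C(x,y,z)=F(y,z)-F(x,z)+F(x,y).\]
Hence $c-c_0=\partial f$ for $f(g):=F(e,g)$.
Finally, subtract the constant $c(e,e)$ from $c$ and from every $b_g$.
\end{proof}

\begin{lem}\label{count}
Let $c$ be a normalized continuous real $2$-cocycle which is not a coboundary. Then
\[N_c:=\{t\in\R\;|\;[e^{itc}]=1\in H^2(G;\T)\}\]
is a countable subgroup of $\R$.
\end{lem}
\begin{proof}
Clearly $N_c$ is a subgroup.
Let $X$ be the group of continuous characters of $G_c$.
It is the Pontryagin dual of $G_c/\overline{[G_c,G_c]}$, so it is a second countable locally compact abelian group.
Define a continuous homomorphism $R:X\to\R$ by $\chi(r,e)=e^{iR(\chi)r}$.
If $e^{itc}=\partial z$, then $(r,g)\mapsto e^{itr}z(g)$ is a Borel, hence continuous, character. Thus $N_c\subset R(X)$.

By the structure theorem, $X$ has an open subgroup $\R^n\times L$ with $L$ compact, and $R(L)=0$.
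Suppose $R(\R^n)\neq0$.
Then there is a continuous homomorphism $t\mapsto\chi_t\in X$ with $R(\chi_t)=t$.
By duality, $\chi_t=e^{itF}$ for a continuous homomorphism $F:G_c\to\R$, and $F(r,e)=r$.
Applying $F$ to $(0,g)(0,h)=(c(g,h),e)(0,gh)$ gives $c=\partial F(0,\cdot)$, a contradiction.
So $R$ vanishes on an open subgroup, which has countable index, and $R(X)$ is countable.
\end{proof}

\subsection{Automorphisms close to the identity}
The following lemma is a standard consequence of \cite{KR,Sa}. We include the proof for the constants.

\begin{lem}\label{lift}
Let $\alpha,\beta$ be $G$-actions on a separable simple C*-algebra $B$ with $d(\alpha,\beta)\le2\sin r$, where $0\le r<\pi/2$.
There are a Borel map $u:G\to U(\M(B))$ and a $\T$-valued $2$-cocycle $\omega$ such that
\[\beta_g=\ad u_g\circ\alpha_g,\qquad \operatorname{Re}u_g\ge\cos r,\qquad u_g\alpha_g(u_h)=\omega(g,h)u_{gh}.\]
If $\omega$ is a coboundary, then $\alpha$ and $\beta$ are exterior equivalent.
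\end{lem}
\begin{proof}
Fix $g\in G$.
By \cite{KR}, the automorphism $\beta_g\alpha_g^{-1}$ lies on a norm-continuous one-parameter group of automorphisms.
By \cite{Sa}, its generator is implemented by a multiplier.
So $\beta_g\alpha_g^{-1}=\ad v$ for some $v\in U(\M(B))$.

Represent $B$ irreducibly on a Hilbert space $H$. The extension of this representation to $\M(B)$ is faithful.
By the Kaplansky density theorem, $\|\ad v-\id\|\le2\sin r$ on $\B(H)$.
Let $\xi$ be a unit vector and $p_\xi$ the projection onto $\C\xi$.
Testing on the symmetry $2p_\xi-1$, we get
\[2\sqrt{1-|\langle\xi,v\xi\rangle|^2}=2\|p_{v\xi}-p_\xi\|\le2\sin r.\]
Thus the numerical range of $v$, which is convex, has distance at least $\cos r$ from $0$.
After multiplying $v$ by an element of $\T$, we have $\operatorname{Re}v\ge\cos r$.

It follows that the closed set
\[\{(g,v)\in G\times U(\M(B))\;|\;\beta_g=\ad v\circ\alpha_g,\ \operatorname{Re}v\ge\cos r\}\]
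has non-empty sections over $G$.
These sections are compact, because the center of $\M(B)$ is $\C$ and $v$ is therefore unique up to a scalar.
By \cite[Theorem 18.18]{Ke}, there is a Borel selection $g\mapsto u_g$.
The element $\omega(g,h):=u_g\alpha_g(u_h)u_{gh}^*$ is central, and associativity shows that $\omega$ is a cocycle.

If $\omega=\partial z$, put $v_g:=\overline{z(g)}u_g$.
Then $g\mapsto(v_g,g)$ is a Borel homomorphism into the Polish group $U(\M(B))\rtimes_\alpha G$, so it is continuous.
Hence $v$ is an $\alpha$-cocycle.
\end{proof}

\subsection{Mackey obstructions}
We distinguish actions by the Mackey obstructions \cite{Mac} of their invariant irreducible representations.

\begin{dfn}
Let $\alpha$ be a $G$-action on a separable C*-algebra $B$, and let $\omega$ be a $\T$-valued $2$-cocycle.
An irreducible $\omega$-pair for $\alpha$ consists of an irreducible representation $\Pi:B\to\B(\cK)$ and a Borel map $U:G\to U(\cK)$ with
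\[U_g\Pi(x)U_g^*=\Pi(\alpha_g(x)),\qquad U_gU_h=\omega(g,h)U_{gh}.\]
We denote by $\Ma(\alpha)\subset H^2(G;\T)$ the set of classes $[\omega]$ for which such a pair exists.
\end{dfn}

\begin{lem}\label{mackey}
Let $\alpha$ be a $G$-action on a separable C*-algebra $B$.
\begin{enumerate}
\item Let $u:G\to U(\M(B))$ be strictly continuous with $u_g\alpha_g(u_h)=\omega_0(g,h)u_{gh}$ and $\omega_0(g,h)\in\T$.
Then $\beta_g:=\ad u_g\circ\alpha_g$ is an action and $\Ma(\beta)=[\omega_0]\Ma(\alpha)$.
\item The set $\Ma(\alpha)$ is invariant under stable cocycle conjugacy.
\end{enumerate}
\end{lem}
\begin{proof}
It is immediate that $\beta$ is an action.
For a fixed irreducible representation $\Pi$, the formula $U'_g=\Pi(u_g)U_g$ is a bijection between the Borel families implementing $\alpha$ and those implementing $\beta$.
By irreducibility, each such family is multiplicative up to scalars.
Since $U'_gU'_h=\Pi(u_g\alpha_g(u_h))U_gU_h$, passing from $U$ to $U'$ multiplies the cocycle by $\omega_0$.
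This proves 1.

Taking $\omega_0=1$ gives the invariance under cocycle conjugacy.
Every irreducible representation of $B\otimes\K$ has the form $\Pi\otimes\id$.
Unitaries implementing $\alpha\otimes\id_\K$ in it commute with $1\otimes\K$, so they have the form $U_g\otimes1$.
Hence $\Ma(\alpha\otimes\id_\K)=\Ma(\alpha)$.
\end{proof}

\subsection{Kirchberg algebras and the Pimsner construction}\label{sec:pim}
A Kirchberg algebra is a separable, nuclear, purely infinite simple C*-algebra.
It is either unital or of the form $A_0\otimes\K$ with $A_0$ a unital Kirchberg algebra (see \cite[Sec.~4.1]{Ro}).

\begin{thm}[{Kirchberg--Phillips, see \cite{Ph,Ro}}]\label{KP}
Two unital Kirchberg algebras are isomorphic if there is a KK-equivalence between them which preserves the $K_0$-class of the unit.
\end{thm}

Let $E$ be a unital separable nuclear C*-algebra with a $G$-action $\sigma$.
Choose a covariant representation $(\pi_0,W)$ on a separable Hilbert space $H_0$ with $\pi_0$ faithful and unital, and put
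\[\cH:=H_0\otimes L^2(G)\otimes\ell^2(\mathbb{N}),\qquad\pi:=\pi_0\otimes1\otimes1,\qquad V_g:=W_g\otimes\lambda_g\otimes1.\]
Let $\cT_E$ be the Toeplitz--Pimsner algebra \cite{Pi} of the Hilbert bimodule $\cH\otimes E$.
It is the universal C*-algebra generated by a unital copy of $E$ and elements $T_\xi$, linear in $\xi\in\cH$, subject to
\[T_\xi^*T_\eta=\langle\xi,\eta\rangle1,\qquad aT_\xi=T_{\pi(a)\xi},\qquad a\in E.\]
The monomials
\[T_{\xi_1}\cdots T_{\xi_k}\,a\,T_{\eta_l}^*\cdots T_{\eta_1}^*,\qquad k,l\ge0,\ a\in E,\]
span a dense subspace.
The vacuum expectation $\Phi:\cT_E\to E$ is the conditional expectation that annihilates the monomials with $k+l>0$.
Since $\pi$ is faithful and $\pi(E)\cap\K(\cH)=0$, the following applies.

\begin{thm}[{\cite{Ku,Pi}}]\label{kum}
The algebra $\cT_E$ is a unital Kirchberg algebra, and the inclusion $E\subset\cT_E$ is a KK-equivalence.
\end{thm}

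The quasi-free action $\Gamma$ on $\cT_E$ is given by $\Gamma_g(a):=\sigma_g(a)$ and $\Gamma_g(T_\xi):=T_{V_g\xi}$.
It commutes with $\Phi$.

Any unital representation $\pi'$ of $E$ on a Hilbert space $\cL$ induces the Fock representation of $\cT_E$ on
\[\mathcal{F}(\cL):=\bigoplus_{k\ge0}\cH^{\otimes k}\otimes\cL.\]
Here $T_\xi$ acts by $\zeta\mapsto\xi\otimes\zeta$, and $E$ acts by $\pi'$ on $\cL$ and by $\pi$ on the first tensor factor of the other summands.

\begin{lem}\label{outer}
The action $\Gamma$ is point-wise outer.
\end{lem}
\begin{proof}
Let $\xi_n,\eta_n\in\cH$ be unit vectors tending weakly to $0$. Then
\[\|T_{\eta_n}^*xT_{\xi_n}-\langle\eta_n,\pi(\Phi(x))\xi_n\rangle1\|\to0,\qquad x\in\cT_E.\]
Indeed, the difference is zero for $x\in E$.
For the other monomials the claim follows from $T_{\eta_n}^*T_\zeta\to0$ and $T_\zeta^*T_{\xi_n}\to0$.

Suppose $\Gamma_g=\ad v$.
Then $vT_{\xi_n}=T_{V_g\xi_n}v$, so $v=T_{V_g\xi_n}^*vT_{\xi_n}$.
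By the above, $v$ is a scalar.
Thus $\Gamma_g=\id$ and $V_g=1$.
This forces $\lambda_g$ to be a scalar, and hence $g=e$.
\end{proof}

\section{Idea of Construction}\label{sec:idea}
The deformation is easiest to see on the compact operators.

\begin{thm}\label{toy}
Suppose that the comparison map $H^2_{cb}(G;\R)\to H^2_c(G;\R)$ is not zero.
Then there are actions on $\K(L^2(G))$ that are arbitrarily close to $\ad\lambda$ and not stably cocycle conjugate to it.
\end{thm}
\begin{proof}
Take $c$ and $b_g$ as in Lemma \ref{smooth}, with $c$ not a coboundary, and let $b_g$ act on $L^2(G)$ by multiplication.
By (\ref{prim}), the unitaries $U^t_g:=e^{itb_g}\lambda_g$ satisfy
\[U^t_gU^t_h=e^{itc(g,h)}U^t_{gh}.\]
Hence $\alpha^t:=\ad U^t$ is an action with $d(\alpha^0,\alpha^t)\le2|t|\sup_g\|b_g\|$.
The algebra $\K(L^2(G))$ has only one irreducible representation up to equivalence, so $\Ma(\alpha^t)=\{[e^{itc}]\}$.
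Now apply Lemmas \ref{count} and \ref{mackey}.
\end{proof}

Two difficulties arise in moving this example to a prescribed Kirchberg algebra $A$.

The first concerns the coefficient algebra $E$ of the Pimsner construction.
It must contain elements satisfying (\ref{prim}), so it cannot have an invariant state.
Yet it must have an invariant irreducible representation, since otherwise $\Ma$ would turn out to be empty, and it must be KK-equivalent to $A$.
We meet these requirements with an extension whose quotient carries the elements $b_g$ and whose ideal is a cone over $\K(L^2(G))$.

The second is that $A$ has very many irreducible representations.
By Lemma \ref{mackey}, the deformation translates the set $\Ma$, which gives no information if this set is too large.
We show that every invariant irreducible representation of $\cT_E$ has a non-zero vacuum space.
This reduces the computation of $\Ma$ to the situation of Theorem \ref{toy}.

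\section{Proof of Theorem \ref{main}}
In Sec.~\ref{sec:ext} and Sec.~\ref{sec:inv} we assume the following:
\begin{enumerate}
\item $A$ is a unital Kirchberg algebra,
\item $c$ and $b_g$ are as in Lemma \ref{smooth}, and $c$ is not a coboundary,
\item $\|b_g\|\le1/2$ for all $g\in G$.
\end{enumerate}
The last condition is arranged by rescaling.

\subsection{The coefficient algebra}\label{sec:ext}
Let $D_0\subset C_b(G)$ be the unital C*-algebra generated by the functions $b_g$.
It is separable.
By (\ref{prim}), it is invariant under left translation and the translation action on it is continuous.
Let $S$ be the state space of $D_0$, and put $D:=C(S)$ with the induced action, again written $f\mapsto g\cdot f$.
Passing to this convex set in order to remove the K-theory is a device used by N. Higson \cite{Hi}.

We regard $b_g$ as the affine function $s\mapsto s(b_g)$ on $S$.
Then $g\mapsto b_g\in D$ is norm continuous, $\|b_g\|\le 1/2$, and (\ref{prim}) holds in $D$.
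The evaluations $\mathrm{ev}_z\in S$, $z\in G$, give a unital representation
\[\rho:D\to\B(L^2(G)),\qquad(\rho(f)\xi)(z):=f(\mathrm{ev}_z)\xi(z),\]
which satisfies $\lambda_g\rho(f)\lambda_g^*=\rho(g\cdot f)$.

\begin{lem}\label{nostate}
The algebra $D$ has no invariant state.
\end{lem}
\begin{proof}
If $\psi$ were one, then (\ref{prim}) would give $c=\partial f$ for $f(g):=\psi(b_g)$.
\end{proof}

Let $J:=\{k\in C([0,1],\K(L^2(G)))\;|\;k(0)=0\}$ and
\[E_0:=\{(f,k)\in D\oplus C([0,1],\B(L^2(G)))\;|\;k-\rho(f)\in J\},\]
where $\rho(f)$ is viewed as a constant function.
The group acts on $E_0$ by $(f,k)\mapsto(g\cdot f,\lambda_gk\lambda_g^*)$.
This gives an equivariant extension
\[0\to J\to E_0\to D\to0,\]
which is split by the equivariant unital map $f\mapsto(f,\rho(f))$.
We use the splitting to regard $D$ as a subalgebra of $E_0$.
In particular, $E_0=D+J$ is separable and nuclear, and the action on it is continuous.
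Put
\[E:=A\otimes E_0,\]
and let $\sigma$ be the tensor product of the trivial action on $A$ with the above action.
We identify $D$ with $1\otimes D\subset E$.

\begin{lem}\label{isA}
We have $\cT_E\cong A$.
\end{lem}
\begin{proof}
The $*$-homomorphisms $(f,k)\mapsto(f,k(s\,\cdot))$, $0\le s\le1$, deform the identity of $E_0$ to a retraction onto $D$.
Since $S$ is contractible, the unital inclusion $\C\subset D$ is a homotopy equivalence.
Hence the unital inclusion $A\subset E$ is a homotopy equivalence.
The claim follows from Theorems \ref{kum} and \ref{KP}.
\end{proof}

\subsection{Pimsner construction for Theorem \ref{main}}\label{sec:inv}
The next lemma is the key step.
Its proof uses the Wold decomposition and the averaging over powers of the canonical endomorphism, both familiar from the theory of Cuntz algebras (see, e.g., \cite{La} for the former).

\begin{lem}\label{vacuum}
Let $\Pi:\cT_E\to\B(\cK)$ be an irreducible representation, and let $U_g$, $g\in G$, be unitaries with $\ad U_g\circ\Pi=\Pi\circ\Gamma_g$.
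Then the vacuum space
\[\cK_0:=\bigcap_{\xi\in\cH}\ker\Pi(T_\xi)^*\]
is non-zero.
It reduces $\Pi(E)$ and every $U_g$, and $E$ acts irreducibly on it.
\end{lem}
\begin{proof}
Define an isometry $R:\cH\otimes\cK\to\cK$ by $R(\xi\otimes\eta):=\Pi(T_\xi)\eta$.
Then $\cK_0=\ker R^*$ and
\begin{equation}\label{inter}
\Pi(a)R=R(\pi(a)\otimes1),\qquad U_gR=R(V_g\otimes U_g),\qquad a\in E,\ g\in G.
\end{equation}
Thus $RR^*$ commutes with $\Pi(E)$ and with every $U_g$.

Suppose that $\cK_0=0$, so that $R$ is unitary.
Consider the unital endomorphism
\[\Lambda(y):=R(1\otimes y)R^*,\qquad y\in\B(\cK).\]
It satisfies $\Lambda(y)\Pi(T_\xi)=\Pi(T_\xi)y$.
By (\ref{inter}), its range commutes with $\Pi(E)$, and $\Lambda\circ\ad U_g=\ad U_g\circ\Lambda$.

Let $\tilde\rho(f):=1\otimes\rho(f)\otimes1\in\B(\cH)$ for $f\in D$.
This operator commutes with $\pi(E)$, and $V_g\tilde\rho(f)V_g^*=\tilde\rho(g\cdot f)$.
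Define unital $*$-homomorphisms
\[\rho_k:D\to\B(\cK),\qquad\rho_k(f):=\Lambda^k\big(R(\tilde\rho(f)\otimes1)R^*\big),\qquad k\ge0.\]
They satisfy
\[\rho_k(f)\in\Pi(E)',\qquad U_g\rho_k(f)U_g^*=\rho_k(g\cdot f),\qquad\rho_{k+1}(f)\Pi(T_\xi)=\Pi(T_\xi)\rho_k(f).\]
For the averages $\psi_n:=\frac1n\sum_{k=0}^{n-1}\rho_k$, the last identity gives
\[\|\psi_n(f)\Pi(T_\xi)-\Pi(T_\xi)\psi_n(f)\|=\frac1n\|(\rho_0(f)-\rho_n(f))\Pi(T_\xi)\|\le\frac2n\|f\|\|\xi\|.\]
Let $\psi$ be a cluster point of $(\psi_n)$ in the point-weak operator topology.
It is unital and positive, and $U_g\psi(f)U_g^*=\psi(g\cdot f)$.
Its range is self-adjoint and commutes with $\Pi(E)$ and all $\Pi(T_\xi)$.
As $\Pi$ is irreducible, $\psi$ is scalar valued.
So $\psi$ is an invariant state of $D$, which contradicts Lemma \ref{nostate}.
Therefore $\cK_0\neq0$.

Checking on monomials, we have
\[\langle\eta',\Pi(x)\eta\rangle=\langle\eta',\Pi(\Phi(x))\eta\rangle,\qquad\eta,\eta'\in\cK_0,\ x\in\cT_E.\]
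If $\eta\neq0$ and $\eta'\perp\Pi(E)\eta$, it follows that $\eta'\perp\Pi(\cT_E)\eta$, and so $\eta'=0$.
Hence $E$ acts irreducibly on $\cK_0$.
\end{proof}

\begin{thm}\label{single}
We have $\Ma(\Gamma)=\{1\}$.
\end{thm}
\begin{proof}
We first show $1\in\Ma(\Gamma)$.
Take an irreducible representation $\pi_A$ of $A$ on $H_A$.
On $\cL:=H_A\otimes L^2(G)$, consider the irreducible representation
\[\pi'(a\otimes(f,k)):=\pi_A(a)\otimes k(1)\]
of $E$, in which $\sigma_g$ is implemented by $1\otimes\lambda_g$.
In the Fock representation on $\mathcal{F}(\cL)$, the action $\Gamma$ is implemented by the unitary representation $\bigoplus_kV_g^{\otimes k}\otimes(1\otimes\lambda_g)$.
The vacuum space of this representation is $\cL$, and it is cyclic.
An operator in the commutant preserves $\cL$ and commutes with $\pi'(E)$ there.
So it is a scalar on $\cL$, and hence everywhere.
Thus the Fock representation is irreducible, and $1\in\Ma(\Gamma)$.

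Conversely, let $(\Pi,U)$ be an irreducible $\omega$-pair for $\Gamma$.
By Lemma \ref{vacuum}, its restriction $(\Pi_0,U^0)$ to $\cK_0$ is an irreducible $\omega$-pair for $(E,\sigma)$.
If $\Pi_0$ vanished on $A\otimes J$, it would factor through $A\otimes D$.
The central subalgebra $D$ would then act by an invariant character, contrary to Lemma \ref{nostate}.

So $\Pi_0$ restricts to an irreducible representation of the ideal
\[A\otimes J=A\otimes C_0(0,1]\otimes\K(L^2(G)).\]
Up to unitary equivalence, there are an irreducible representation $\pi_A$ of $A$ on $H_A$ and $t_0\in(0,1]$ such that
\[\cK_0=H_A\otimes L^2(G),\qquad\Pi_0(a\otimes k)=\pi_A(a)\otimes k(t_0),\qquad a\in A,\ k\in J.\]
Both $U^0_g$ and $1\otimes\lambda_g$ implement $\sigma_g$ on this ideal.
Therefore $U^0_g=z(g)(1\otimes\lambda_g)$ for a Borel function $z:G\to\T$, and $\omega=\partial z$.
\end{proof}

\begin{cor}\label{path}
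The formula $\gamma^t_g:=\ad e^{itb_g}\circ\Gamma_g$ defines point-wise outer actions $\gamma^t$, $t\in\R$, on $\cT_E$ with $d(\gamma^s,\gamma^t)\le|s-t|$.
If $s-t\in N_c$, then $\gamma^s$ and $\gamma^t$ are exterior equivalent.
Otherwise they are not stably cocycle conjugate.
\end{cor}
\begin{proof}
Put $u^t_g:=e^{itb_g}\in D$.
Since $D$ is commutative, (\ref{prim}) gives
\[u^t_g\,\Gamma_g(u^t_h)=e^{itc(g,h)}u^t_{gh}.\]
So $\gamma^t$ is an action, and it is point-wise outer by Lemma \ref{outer}.
We have
\[\|\gamma^s_g-\gamma^t_g\|\le2\|u^s_g-u^t_g\|\le2|s-t|\|b_g\|\le|s-t|.\]
By Lemma \ref{mackey} and Theorem \ref{single}, $\Ma(\gamma^t)=\{[e^{itc}]\}$.
Thus stable cocycle conjugacy of $\gamma^s$ and $\gamma^t$ implies $s-t\in N_c$.

Suppose $e^{i(s-t)c}=\partial z$.
The function $z$ is continuous, as seen in the proof of Lemma \ref{count}.
Since $\gamma^t$ agrees with $\Gamma$ on $D$, the map $g\mapsto\overline{z(g)}u^{s-t}_g$ is a $\gamma^t$-cocycle, and it perturbs $\gamma^t$ to $\gamma^s$.
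\end{proof}

\subsection{Proofs of Theorem \ref{main} and Theorem \ref{state}}
\begin{proof}[{Proof of Theorem \ref{main}}]
$1\Rightarrow2$.
Choose $r<\pi/6$ with $d(\alpha,\beta)\le2\sin r$, and take $u$ and $\omega$ from Lemma \ref{lift}.
Represent the multiplier algebra faithfully on a Hilbert space, and give its unit sphere the angular metric $\arccos\operatorname{Re}\langle\xi,\eta\rangle$.
A unitary whose real part is at least $\cos r$ moves each unit vector by at most $r$.
Hence the scalar $\omega(g,h)=u_g\alpha_g(u_h)u_{gh}^*$ moves each unit vector by at most $3r$.
We can therefore write $\omega=e^{ic}$ with a Borel function $c$ satisfying $|c|\le3r<\pi/2$.

Since $\omega$ is a cocycle, the number
\[c(h,k)-c(gh,k)+c(g,hk)-c(g,h)\]
belongs to $2\pi\mathbb{Z}$.
Its absolute value is less than $2\pi$, so it is zero.
Thus $c$ is a bounded real $2$-cocycle.
By Lemma \ref{smooth} and condition 1, it is a coboundary.
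Then so is $\omega$, and Lemma \ref{lift} shows that $\alpha$ and $\beta$ are exterior equivalent.

$2\Rightarrow3$ is immediate.

Now suppose that condition 1 fails.
By Sec.~\ref{sec:coc}, we can choose $c$ and $b_g$ satisfying the assumptions of this section.
If $A$ is unital, Lemma \ref{isA}, Corollary \ref{path} and Lemma \ref{count} give the actions $\gamma^t$ and the countable group $N:=N_c$.
If $A=A_0\otimes\K$ with $A_0$ unital, we carry out the construction for $A_0$ and tensor with $\id_\K$.
The bound on $d$ is unchanged, since it was obtained from the unitaries $u^t_g$.
As $N$ is countable, there are arbitrarily small $t\notin N$.
So condition 3 fails for $\alpha=\gamma^0$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{state}}]
Choose $r<\pi/4$ with $d(\alpha,\beta)\le2\sin r$, and take $u$ and $\omega$ from Lemma \ref{lift}.
Let $(\Pi,\Omega)$ be the GNS representation of the invariant state, and let $U$ be the unitary representation that implements $\alpha$ and fixes $\Omega$.
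The unitaries $U'_g:=\Pi(u_g)U_g$ satisfy
\[U'_gU'_h=\omega(g,h)U'_{gh},\qquad|\langle\Omega,U'_g\Omega\rangle|\ge\cos r.\]

In the Hilbert--Schmidt operators, take the closed convex hull of the rank one projections onto the lines $\C U'_g\Omega$, $g\in G$.
This set is invariant under every $\ad U'_g$, so its unique element $q$ of minimal norm commutes with every $U'_g$.
Moreover,
\[q\ge0,\qquad\operatorname{Tr}(q)\le1,\qquad\langle\Omega,q\Omega\rangle\ge\cos^2r>1/2.\]
Thus the largest eigenvalue of $q$ exceeds $1/2$ and has multiplicity one.
On its eigenspace, $U'_g$ acts by a scalar $z(g)$ which is Borel in $g$.
Hence $\omega=\partial z$, and Lemma \ref{lift} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{conj}}
\subsection{Compact groups}
For compact groups we use the usual iterated averaging (cf.~\cite{GKR}).

\begin{lem}\label{cpt}
There is an absolute constant $\epsilon_0>0$ such that any two actions $\alpha,\beta$ of a compact group on a C*-algebra with $d(\alpha,\beta)\le\epsilon_0$ are conjugate.
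\end{lem}
\begin{proof}
Let $\epsilon:=d(\alpha,\beta)\le1/2$ and $\theta_g:=\beta_g\alpha_g^{-1}$.
The logarithm $\delta_g:=\log\theta_g$, defined by the power series, is a $*$-derivation (see \cite{KR}, \cite[Sec.~8.7]{Ped}).
It is point-norm continuous in $g$, and $\|\delta_g\|\le2\epsilon$.
Below, $O(\epsilon^2)$ stands for an operator whose norm is at most an absolute constant times $\epsilon^2$.

From $\theta_{gh}=\theta_g\circ\alpha_g\theta_h\alpha_g^{-1}$ we get
\[\delta_{gh}=\delta_g+\alpha_g\delta_h\alpha_g^{-1}+O(\epsilon^2).\]
Let $\delta(x):=\int_G\delta_h(x)\,dh$, with the normalized Haar measure.
This is a $*$-derivation with $\|\delta\|\le2\epsilon$.
Integrating over $h$ gives $\delta_g=\delta-\alpha_g\delta\alpha_g^{-1}+O(\epsilon^2)$, and hence
\[\beta_g=e^{\delta_g}\alpha_g=e^\delta\alpha_ge^{-\delta}+O(\epsilon^2).\]
So there is an absolute constant $C\ge1$ such that the automorphism $\phi:=e^\delta$ satisfies
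\[\|\phi-\id\|\le C\epsilon,\qquad d(\alpha,\phi^{-1}\beta\phi)\le C\epsilon^2.\]

Put $\epsilon_0:=1/(2C)$.
If $\epsilon\le\epsilon_0$, repeating this step gives automorphisms $\Theta_n=\phi_1\cdots\phi_n$ with
\[\|\phi_n-\id\|\le2^{1-n}C\epsilon,\qquad d(\alpha,\Theta_n^{-1}\beta\Theta_n)\le2^{-n}\epsilon.\]
Both $\Theta_n$ and $\Theta_n^{-1}$ converge in norm, and the limit conjugates $\alpha$ to $\beta$.
\end{proof}

\subsection{Pimsner construction for Theorem \ref{conj}}
In this subsection $G$ is non-compact, and we distinguish close actions by their fixed point algebras.
The following lemma adapts an argument of K. Matsumoto and T. Sogabe for discrete groups to locally compact groups and cocycle perturbations.

\begin{lem}[{cf.~\cite[Lemma 3.2]{MS}}]\label{fix}
Let $(E,\sigma)$ and $(\cT_E,\Gamma)$ be as in Sec.~\ref{sec:pim}.
Let $u$ be a $\sigma$-cocycle in $E$, and put $\gamma_g:=\ad u_g\circ\Gamma_g$.
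Then $(\cT_E)^\gamma\subset E$.
\end{lem}
\begin{proof}
We work in the Fock representation on $\mathcal{F}(H_0)$, which is faithful because $\cT_E$ is simple.
The matrix coefficients of $\lambda$ vanish at infinity.
Hence, for $\xi\in\cH$, the vectors
\[\xi_g:=\pi(u_g)V_g\xi=(\pi_0(u_g)W_g\otimes\lambda_g\otimes1)\xi\]
tend weakly to $0$ as $g\to\infty$, and $T_{\xi_g}^*\to0$ strongly.
For $y\in\cT_E$ it follows that
\[\gamma_g(T_\xi y)=T_{\xi_g}\Gamma_g(y)u_g^*\to0\]
in the weak operator topology, and the same holds for the adjoints.
The kernel of $\Phi$ is the closed span of monomials of these two forms.
So $\gamma_g(x)\to0$ weakly for every $x\in\ker\Phi$.

The expectation $\Phi$ commutes with $\gamma$.
If $x$ is fixed by $\gamma$, then $x-\Phi(x)\in\ker\Phi$ is fixed as well, and therefore $x-\Phi(x)=0$.
\end{proof}

\begin{lem}\label{slow}
There is a continuous function $f_0:G\to[0,1]$ such that
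\begin{enumerate}
\item $f_0$ takes both values $0$ and $1$ outside every compact set,
\item $g\mapsto f_0-g\cdot f_0$ is a norm-continuous map from $G$ to $C_0(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{St}, $G$ has a proper left invariant metric inducing its topology.
Let $\ell(x)$ be the distance from $e$ to $x$, so that $|\ell(g^{-1}x)-\ell(x)|\le\ell(g)$.
Choose $x_1,x_2,\dots\in G$ with $\ell(x_{n+1})\ge\ell(x_n)+n$.
Let $\psi:[0,\infty)\to[0,1]$ take the value $0$ at $\ell(x_n)$ for odd $n$ and the value $1$ for even $n$, be affine between these points, and vanish on $[0,\ell(x_1)]$.
Then $\psi$ is $1$-Lipschitz and its slopes tend to $0$ at infinity.
The function $f_0:=\psi\circ\ell$ has the required properties.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{conj}}]
Lemma \ref{cpt} gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate.
Suppose that $G$ is non-compact.
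We show that condition 3 fails, first for unital $A$.

Let $Y$ be the one-point compactification of $G\times(0,1]$, on which $G$ acts by left translation in the first variable.
Put $E:=C(Y,A)$ with the induced action $\sigma$.
The algebra $C(Y)$ is the unitization of a cone, so the unital inclusion $A\subset E$ is a homotopy equivalence.
By Theorems \ref{kum} and \ref{KP}, $\cT_E\cong A$.
The action $\Gamma$ is point-wise outer by Lemma \ref{outer}.
Every orbit in $Y$ has the point $\infty$ in its closure, so the invariant functions are constant.
Thus Lemma \ref{fix} gives
\[(\cT_E)^\Gamma=E^\sigma=A.\]

Fix a projection $p\in A$ different from $0$ and $1$, and fix $0<\epsilon<1$.
With $f_0$ as in Lemma \ref{slow}, put
\[w(x,t):=\exp(i\epsilon tf_0(x)p),\qquad u_g(x,t):=w(x,t)w(g^{-1}x,t)^*,\qquad(x,t)\in G\times(0,1].\]
Then $u_g(x,t)=\exp(i\epsilon t(f_0-g\cdot f_0)(x)p)$.
By Lemma \ref{slow}, $u_g$ extends to a unitary of $E$ with $u_g(\infty)=1$, and $u$ is a $\sigma$-cocycle with $\|u_g-1\|\le\epsilon$.
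So $\gamma_g:=\ad u_g\circ\Gamma_g$ satisfies $d(\Gamma,\gamma)\le2\epsilon$.

Let $a\in(\cT_E)^\gamma$.
By Lemma \ref{fix}, $a\in E$, and the invariance of $a$ says that $w(x,t)^*a(x,t)w(x,t)$ does not depend on $x$.
Denote this element by $a_0(t)$.
Letting $x\to\infty$ within $f_0^{-1}(0)$ gives $a_0(t)=a(\infty)$ for every $t$.
Letting $x\to\infty$ within $f_0^{-1}(1)$, with $t=1$, shows that $a(\infty)$ commutes with $\exp(i\epsilon p)$, and hence with $p$.
Therefore $a$ is a constant function with value in $A\cap\{p\}'$.
Conversely, all such constant functions are fixed. We conclude that
\[(\cT_E)^\gamma=pAp\oplus(1-p)A(1-p).\]

The fixed point algebra of $\Gamma$ is simple and that of $\gamma$ is not, so the two actions are not conjugate.
Since $\epsilon$ can be arbitrarily small, condition 3 fails.

If $A=A_0\otimes\K$ with $A_0$ unital, we carry out the construction for $A_0$ and tensor both actions with $\id_\K$.
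The bound on $d$ is unchanged and both fixed point algebras are tensored with $\K$, so the same conclusion holds.
\end{proof}

\end{document}
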